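\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\real}{\operatorname{Re}}
\newcommand{\imag}{\operatorname{Im}}
\newcommand{\kC}{\mathcal C}
\newcommand{\kH}{\mathcal H}
\newcommand{\kO}{\mathcal O}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title{On the splitting of slow manifolds in the slow passage through a Hopf: A short proof by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
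In this paper, we give a short proof of the asymptotic formula of Christensen and Kristiansen (2026) for the exponentially small splitting of slow manifolds in a slow passage through a Hopf in $\mathbb R^3$. Their proof continues both manifolds into the complex plane and relies on blowup, Borel--Laplace summation and a Fenichel diagonalization. We leave the manifolds on the real axis and compare each of them with one auxiliary solution. This solution comes from a contraction on a fixed complex domain, where the maximum principle reduces all estimates to the boundary. The splitting is then a sum of two Fresnel integrals. We obtain the same error term under the same assumptions, uniformly between the two buffer points. We also correct a constant phase in the original statement, and confirm the correction on an exactly solvable example.
\end{abstract}

\section{Introduction}
The subject of this paper is the real-analytic slow-fast system
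\begin{equation}\label{real}
\begin{cases}
x'=\alpha(\mu)x+\beta(\mu)y+\epsilon R(x,y,\mu,\epsilon),\\
y'=-\beta(\mu)x+\alpha(\mu)y+\epsilon S(x,y,\mu,\epsilon),\\
\mu'=\epsilon,
\end{cases}
\end{equation}
with $0<\epsilon\ll1$ and
\begin{equation}\label{hopf}
\alpha(0)=0,\quad \alpha'(0)>0,\quad \beta(0)\neq0 .
\end{equation}
For $\epsilon=0$, the $\mu$-axis consists of equilibria, which turn from attracting to repelling at $\mu=0$. For $\epsilon>0$, the loss of stability is delayed. This was found by Shishkova \cite{Sh} in an example and by Neishtadt \cite{N87,N88} in general. The delay reflects the exponentially small distance between the attracting and the repelling slow manifolds, see \cite{DD,HKSW}.

Christensen and Kristiansen \cite[Theorem 1.2]{CK} recently determined the asymptotics of this distance for \eqref{real}, under global assumptions on $\alpha$ and $\beta$. Theirs is the only proof that we know of. Our aim is to give an elementary one.

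\subsection{Problem description}
We adopt the setting of \cite{CK}. Let $\Sigma\subset\mathbb C$ be a closed rectangle with sides parallel to the axes and with $0$ in its interior. The functions $\alpha,\beta$ are holomorphic near $\Sigma$, and $R,S$ are holomorphic near $\{(0,0)\}\times\Sigma\times\{0\}$. Being real for real arguments, they extend by reflection to $\mu\in\Sigma\cup\overline\Sigma$. (A bar always means complex conjugation.) In the variables $z=x+\ii y$ and $w=x-\ii y$, the system reads
\begin{equation}\label{complex}
\frac{dz}{d\mu}=\frac{\lambda(\mu)}{\epsilon}z+F(z,w,\mu,\epsilon),\qquad
\frac{dw}{d\mu}=\frac{\nu(\mu)}{\epsilon}w+G(z,w,\mu,\epsilon),
\end{equation}
where $\lambda=\alpha-\ii\beta$, $\nu=\alpha+\ii\beta$, $F=R+\ii S$ and $G=R-\ii S$. For a function $h$ of $\mu$ we write
\[
h^\dagger(\mu):=\overline{h(\overline\mu)},
\]
so that $\nu=\lambda^\dagger$. The first assumptions concern $\lambda$ and the \emph{elliptic system}
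\begin{equation}\label{elliptic}
\dot\mu=-\ii\overline{\lambda(\mu)},\quad \mu\in\Sigma .
\end{equation}
\begin{enumerate}[label=(A\arabic*)]
\item $\lambda$ has exactly one zero $\mu_*$ in $\Sigma$, and $\lambda_0:=\lambda'(\mu_*)\ne0$. For real $\mu\in\Sigma\setminus\{0\}$, we have $\mu\alpha(\mu)>0$.
\end{enumerate}
As in \cite{CK}, we normalize so that $\imag(\mu_*)>0$. The point $\mu_*$ is a saddle of \eqref{elliptic}, with eigenvalues $\pm|\lambda_0|$.
\begin{enumerate}[label=(A\arabic*),start=2]
\item Its stable manifold has exactly one real point $\mu_s$, and $\mu_s<0$.
\item Its unstable manifold has exactly one real point $\mu_u$, and $\mu_u>0$.
\end{enumerate}
Let $\Gamma_s$ and $\Gamma_u$ be the closed arcs of these manifolds that join $\mu_*$ to $\mu_s$ and to $\mu_u$. Together with $I:=[\mu_s,\mu_u]$ they bound a closed curvilinear triangle $D_+\subset\Sigma$ in the upper half-plane. We put $D:=D_+\cup\overline{D_+}$, see Figure \ref{figD}.

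The remaining assumptions concern the zero set $\kC\subset\Sigma$ of
\[
q(\mu):=\real\big[-\ii\overline{\lambda(\mu)}\nu(\mu)\big]=\imag\big[\overline{\lambda(\mu)}\nu(\mu)\big].
\]
\begin{enumerate}[label=(B\arabic*)]
\item There is a smooth simple arc $\kC_*\subset\kC$ from $\overline{\mu_*}$ through $0$ to $\mu_*$ on which $dq\neq0$.
\item The flow of \eqref{elliptic} is transverse to the interior of $\kC_*$, and at $\mu_*$ the arc is tangent to neither $\Gamma_s$ nor $\Gamma_u$.
\item $\kC\cap D_+\subset\kC_*$.
\end{enumerate}
Since $q(\overline\mu)=q(\mu)$, we have $\overline{\kC_*}=\kC_*$. In (B3) we read the ``region'' of \cite{CK} as closed, in keeping with the structural stability of the assumptions asserted there. We use (B1)--(B3) only through the following consequence, see Lemma \ref{lemB}:
\begin{enumerate}
\item[(B)] $\beta\ne0$ on $D_+$, and $q\neq0$ on $(\Gamma_s\cup\Gamma_u)\setminus\{\mu_*\}$.
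\end{enumerate}

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.95,>=stealth]
\fill[gray!25] (-2,0)--(0,2)--(2,0)--cycle;
\fill[gray!10] (-2,0)--(0,-2)--(2,0)--cycle;
\draw[->] (-3.2,0)--(3.2,0) node[right]{$\real(\mu)$};
\draw[thick] (0,2)--(-2,0)--(0,-2)--(2,0)--cycle;
\draw[thick,->] (0,2)--(-1,1);
\draw[thick,->] (0,2)--(1,1);
\draw[thick,->] (-2,0)--(-1,-1);
\draw[thick,->] (2,0)--(1,-1);
\fill (0,2) circle (1.6pt) node[above]{$\mu_*$};
\fill (0,-2) circle (1.6pt) node[below]{$\overline{\mu_*}$};
\fill (-2,0) circle (1.6pt) node[above left]{$\mu_s$};
\fill (2,0) circle (1.6pt) node[above right]{$\mu_u$};
\fill (0,0) circle (1.2pt) node[below]{$0$};
\node at (0,0.8) {$D_+$};
\node at (-1.35,1.3) {$\Gamma_s$};
\node at (1.35,1.3) {$\Gamma_u$};
\node at (-1.35,-1.3) {$\overline{\Gamma_s}$};
\node at (1.35,-1.3) {$\overline{\Gamma_u}$};
\end{tikzpicture}
\caption{The domain $D$, drawn for $\lambda(\mu)=\mu-\ii$. The arrows mark the two boundary paths from $\mu_*$ to $\overline{\mu_*}$ along which we integrate.}
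\label{figD}
\end{figure}

\subsection{Main results}
Let $(x,y)=\xi^a(\mu,\epsilon)$ be any attracting slow manifold over a real neighborhood of $\mu_s$, and let $(x,y)=\xi^r(\mu,\epsilon)$ be any repelling slow manifold over a real neighborhood of $\mu_u$. All we need is that they are solutions of \eqref{real} of size $\kO(\epsilon)$ on these neighborhoods. We continue them by the real flow and write
\[
\Delta=(\Delta_x,\Delta_y):=\xi^a-\xi^r,\qquad \Delta_z:=\Delta_x+\ii\Delta_y .
\]

\begin{theorem}\label{main}
Assume \textup{(A1)--(A3)}, and either \textup{(B1)--(B3)} or just \textup{(B)}. Put $F_0:=F(0,0,\mu_*,0)$. Then
\begin{equation}\label{positive}
A:=\real\left[\int_0^{\mu_*}\lambda(\mu)\,d\mu\right]>0 .
\end{equation}
For $0<\epsilon\ll1$, both slow manifolds extend to $I$, and uniformly for $\mu\in I$,
\begin{equation}\label{uniform}
\Delta_z(\mu,\epsilon)=\frac{\sqrt{2\pi\epsilon}}{\sqrt{\lambda_0}}
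\exp\left(\int_{\mu_*}^{\mu}\left[\frac{\lambda(s)}{\epsilon}+\partial_zF(0,0,s,0)\right]ds\right)\big(F_0+\kO(\sqrt\epsilon)\big).
\end{equation}
Here $\sqrt{\lambda_0}$ is the root for which $-\ii/\sqrt{\lambda_0}$ points from $\mu_*$ into $D_+$.

In particular, suppose that $F_0\ne0$, fix an argument of $\lambda_0$, and let
\begin{equation}\label{W}
W(\epsilon):=\frac{F_0}{\sqrt{|\lambda_0|}}\exp\left(-\frac{\ii}{\epsilon}\imag\left[\int_0^{\mu_*}\lambda\,d\mu\right]-\int_0^{\mu_*}\partial_zF(0,0,\mu,0)\,d\mu-\frac{\ii}{2}\arg(\lambda_0)\right).
\end{equation}
Then, for some $\ell\in\{0,1\}$ independent of $\epsilon$,
\begin{equation}\label{splitting}
\begin{aligned}
\Delta_x(0,\epsilon)&=(-1)^{\ell-1}\sqrt{2\pi\epsilon}\,\e^{-A/\epsilon}\real\big[W(\epsilon)(1+\kO(\sqrt\epsilon))\big],\\
\Delta_y(0,\epsilon)&=(-1)^{\ell-1}\sqrt{2\pi\epsilon}\,\e^{-A/\epsilon}\imag\big[W(\epsilon)(1+\kO(\sqrt\epsilon))\big].
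\end{aligned}
\end{equation}
\end{theorem}

\begin{remark}\label{phase}
The statements \eqref{positive} and \eqref{splitting} are \cite[Theorem 1.2]{CK}, with one correction: the last term in \eqref{W} is printed there as $-\frac{3\ii}{2}\arg(\lambda_0)$. The two versions always give the same asymptotics for $|\Delta|$, and they are equivalent when $\lambda_0$ is real. For non-real $\lambda_0$ the printed version is false.

This can be seen independently of our proof. Take $F\equiv1$ and $\lambda(\mu)=\lambda_0\mu-\ii$, where $\lambda_0=\e^{\ii\varphi}$ and $0<|\varphi|<\pi/6$. This is one of the admissible examples of \cite[Proposition 1.4]{CK}. The functions $z^{a,r}(\mu)=\int_{\mp\infty}^\mu\exp(\epsilon^{-1}\int_s^\mu\lambda)\,ds$ are slow manifolds, and $\int_0^{\mu_*}\lambda=1/(2\lambda_0)$. A Gaussian integral gives exactly
\[
\Delta_z(0,\epsilon)=\int_{-\infty}^{\infty}\e^{-(\lambda_0s^2/2-\ii s)/\epsilon}\,ds
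=\sqrt{2\pi\epsilon}\,\e^{-\ii\varphi/2}\exp\left(-\frac1\epsilon\int_0^{\mu_*}\lambda\,d\mu\right),
\]
and $\e^{-\ii\varphi/2}\ne\pm\e^{-3\ii\varphi/2}$. The discrepancy appears to come from the proof of \cite[Lemma 3.6]{CK}, where the substitution $u=r\e^{\ii(\arg(\lambda_0)+\pi)}$ loses a factor $\e^{\ii\arg(\lambda_0)}$ from $du$.
\end{remark}

The idea of the proof is to compare both slow manifolds with a third solution, whose $z$-component vanishes at $\mu_*$ after a small linear change of coordinates. This solution is holomorphic inside $D$, has size $\kO(\sqrt\epsilon)$, and is given by an explicit integral up to $\kO(\epsilon)$. Since $\xi^a(\mu_s,\epsilon)$ and $\xi^r(\mu_u,\epsilon)$ are only $\kO(\epsilon)$, we can read off its distance from $\xi^a$ at $\mu_s$ and from $\xi^r$ at $\mu_u$. No exponential accuracy is needed at these points. The exponentially small factor appears when the two distances are carried along the real axis.

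As \eqref{uniform} is valid up to $\mu_u$, the maximal delay of \cite[Corollary 1.5]{CK} follows quickly, with a slightly sharper remainder.

\begin{corollary}\label{delay}
In the setting of Theorem \ref{main}, let $F_0\ne0$ and fix a small $\delta>0$. For $0<\epsilon\ll1$, the first $\mu>0$ with $|\Delta(\mu,\epsilon)|=\delta$ is
\[
\mu_\delta(\epsilon)=\mu_u-\frac{\epsilon\log\epsilon}{2\alpha(\mu_u)}+\kO(\epsilon).
\]
\end{corollary}

\subsection{Discussion}
The proof in \cite{CK}, which builds on \cite{HKSW}, extends $\xi^a$ and $\xi^r$ along the orbits of \eqref{elliptic} to the arc $\kC_*$. Near $\mu_*$ this takes a blowup with two charts and two kinds of formal series, one of them constructed by Borel--Laplace summation. The equation for the difference is then diagonalized along $\kC_*$ by means of slow manifolds and center manifolds. None of these steps occurs below, and our proof uses no result of \cite{CK}.

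Several of our ingredients are classical. A fixed point argument around the linear problem in complex time goes back to Shishkova \cite{Sh}. (A recent treatment of that example is known to us only through the account in \cite[Section 1.1]{CK}.) The elliptic paths, the condition $\lambda\neq\nu$, and the elimination of $w$ by reflection are found in Neishtadt's work \cite{N88,N26}. Integration along paths on which $\real\int\lambda$ descends is the method of the relief, see Callot \cite{Ca} and \cite{BFSW,Be}. Near-identity decoupling, and integration of different components from opposite corners of a rhombus, are familiar from the linear theory \cite{Wa}. A Melnikov-type integral also gives the splitting in the regular Hopf-zero problem of Baldom\'a and Seara \cite{BS}.

Our contribution is the choice of the comparison solution, together with the observation that only the boundary of $D$ needs to be examined. We do not treat Shishkova's cubic system, which is not of the form \eqref{real}, nor the generic case of \cite{N26}, where the critical manifold branches at $\mu_*$.

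\subsection{Outline}
Section \ref{secbasic} describes the geometry of $D$. In Section \ref{seccomp} we construct the comparison solution. Theorem \ref{main} is proved in Section \ref{secdiff} and Corollary \ref{delay} in Section \ref{secdelay}. Throughout, (A1)--(A3) are in force, $\epsilon>0$ is small, and $C$ denotes positive constants independent of $\epsilon$ and $\mu$.

\section{Basic properties}\label{secbasic}
Define
\[
\Phi(\mu):=\int_{\mu_*}^\mu\lambda(s)\,ds,\qquad \kH:=\real\Phi .
\]
Along \eqref{elliptic} we have $\dot\Phi=-\ii|\lambda|^2$. Hence $\kH=0$ on $\Gamma_s\cup\Gamma_u$. Moreover, as one moves away from $\mu_*$, the function $\imag\Phi$ increases strictly from $0$ on $\Gamma_s$ and decreases strictly from $0$ on $\Gamma_u$. In particular, the two arcs meet only at $\mu_*$, so $D_+$ is well defined.

\begin{lemma}\label{lemA}
We have $\kH(0)<0$, $\kH\le0$ on $D_+$, and $\beta(0)>0$. Furthermore, there are smooth regular parametrizations $\gamma_j:[0,t_j]\to\Gamma_j$, $j\in\{s,u\}$, starting at $\mu_*$, such that
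\begin{equation}\label{param}
\Phi(\gamma_s(t))=\frac{\ii t^2}{2},\quad \Phi(\gamma_u(t))=-\frac{\ii t^2}{2},\quad
\gamma_s'(0)=\frac{\e^{-3\pi\ii/4}}{\sqrt{\lambda_0}},\quad \gamma_u'(0)=\frac{\e^{-\pi\ii/4}}{\sqrt{\lambda_0}},
\end{equation}
with $\sqrt{\lambda_0}$ as in Theorem \ref{main}.
\end{lemma}
\begin{proof}
On $I$ we have $\kH'=\alpha$, and $\kH$ vanishes at both endpoints. So (A1) gives $\kH(0)<0$ and $\kH(0)\le\kH\le0$ on $\partial D_+$. As $\kH$ is harmonic, these bounds hold on $D_+$. The derivative of $\kH$ at $0$ in the direction $\ii$ is therefore non-negative. It equals $\real[\ii\lambda(0)]=\beta(0)$, which is non-zero by \eqref{hopf}.

Since $\Phi$ has a double zero at $\mu_*$, there is a local holomorphic coordinate $\sigma$ with $\Phi=\sigma^2/2$, and $\sigma'(\mu_*)^2=\lambda_0$. In this coordinate, $\Gamma_s$ is a ray with $\sigma^2\in\ii[0,\infty)$ and $\Gamma_u$ is a ray with $\sigma^2\in-\ii[0,\infty)$. These rays are perpendicular. Locally $D_+$ is one of the two sectors that they bound, and it must be the quadrant, because $\real[\sigma^2]\le0$ on $D_+$. After replacing $\sigma$ by $-\sigma$ if necessary, this quadrant is $-3\pi/4\le\arg\sigma\le-\pi/4$. Then $\sigma'(\mu_*)=\sqrt{\lambda_0}$.

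Now parametrize each arc by $t=\sqrt{2|\Phi|}$. Away from $\mu_*$ this parameter is regular, as $\dot\Phi\neq0$. Near $\mu_*$ the arcs are $\sigma=t\e^{-3\pi\ii/4}$ and $\sigma=t\e^{-\pi\ii/4}$, respectively. This gives \eqref{param}.
\end{proof}

\begin{lemma}\label{lemB}
\textup{(B1)--(B3)} imply \textup{(B)}.
\end{lemma}
\begin{proof}
On $\kC_*$, the function $\lambda$ vanishes only at $\mu_*$ and $\nu$ only at $\overline{\mu_*}$. Between these endpoints, $\overline\lambda\nu$ is real and non-zero. It equals $-\beta(0)^2$ at $0$, so it is negative. Thus $\lambda\ne\nu$ on all of $\kC_*$. At a zero of $\beta$ we have $\lambda=\nu$ and hence $q=0$. By (B3), there is no such point in $D_+$.

Away from $\mu_*$, the kernel of $d\kH$ is the direction of the flow \eqref{elliptic}. So $\kH$ is strictly monotone along $\kC_*$ by (B2), and vanishes there only at $\mu_*$. Hence $\kC_*$ meets $\Gamma_s\cup\Gamma_u$ only at $\mu_*$, and by (B3) $q$ has no other zero on these arcs.
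\end{proof}

From now on we assume (B). By reflection, $\lambda-\nu=-2\ii\beta$ has no zero in $D$. The boundary of $D$ consists of the two paths $\Gamma_j\cup\overline{\Gamma_j}$, $j\in\{s,u\}$, which we orient from $\mu_*$ to $\overline{\mu_*}$.

\begin{lemma}\label{lemdesc}
Along both boundary paths, $\kH$ is non-increasing and $\lambda$ vanishes only at $\mu_*$.
\end{lemma}
\begin{proof}
On $I$ we have $q=2\alpha\beta$, and $\beta>0$ by (B) and Lemma \ref{lemA}. So $q(\mu_s)<0<q(\mu_u)$. By (B), it follows that $q<0$ on $\Gamma_s\setminus\{\mu_*\}$ and $q>0$ on $\Gamma_u\setminus\{\mu_*\}$. Along a solution of \eqref{elliptic},
\[
\frac{d}{dt}\kH(\overline\mu)=\real\big[\lambda(\overline\mu)\overline{\dot\mu}\big]=\real[\nu(\mu)\dot\mu]=q(\mu).
\]
The flow runs towards $\mu_*$ on $\Gamma_s$ and away from it on $\Gamma_u$. In both cases, therefore, $\kH$ decreases along $\overline{\Gamma_j}$ from $\mu_j$ to $\overline{\mu_*}$. On $\Gamma_j$ it is constant. Finally, $q\ne0$ forces $\lambda\neq0$ on $\partial D\setminus\{\mu_*,\overline{\mu_*}\}$, and $\lambda(\overline{\mu_*})\ne\nu(\overline{\mu_*})=0$.
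\end{proof}

\section{A comparison solution}\label{seccomp}
\subsection{A scalar equation}
We first remove the term of $F$ that is linear in $w$. The functions
\[
f(\mu):=F(0,0,\mu,0),\qquad a(\mu):=\partial_zF(0,0,\mu,0),\qquad p(\mu):=\frac{\partial_wF(0,0,\mu,0)}{\lambda(\mu)-\nu(\mu)}
\]
are holomorphic near $D$. Consider the near-identity change of coordinates
\begin{equation}\label{change}
\zeta=z+\epsilon p(\mu)w,\qquad \eta=w+\epsilon p^\dagger(\mu)z .
\end{equation}
By \eqref{complex}, we have $d\zeta/d\mu=(\epsilon^{-1}\lambda+a)\zeta+f+N$, where
\[
N(\zeta,\eta,\mu,\epsilon):=F-f-a\zeta-(\lambda-\nu)pw+\epsilon(pG+p'w).
\]
This function is holomorphic near $\{(0,0)\}\times D\times\{0\}$. For $\epsilon=0$, it is $F$ minus its Taylor polynomial of degree one in $(z,w)$. Hence, for $\mu\in D$ and small $\zeta,\eta,\epsilon$,
\begin{equation}\label{Nbound}
|N|\le C(\epsilon+|\zeta|^2+|\eta|^2),\qquad |\partial_\zeta N|+|\partial_\eta N|\le C(\epsilon+|\zeta|+|\eta|).
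\end{equation}
For real $x,y,\mu$ we have $w=\overline z$ and $\eta=\overline\zeta$. So for $\mu\in I$ and small $(x,y)$, the system \eqref{real} is equivalent to the scalar equation
\begin{equation}\label{scalar}
\frac{d\zeta}{d\mu}=\left(\frac{\lambda}{\epsilon}+a\right)\zeta+f+N(\zeta,\overline\zeta,\mu,\epsilon).
\end{equation}

\subsection{The linear problem}
Let $X$ be the Banach space of continuous functions on $D$ that are holomorphic in the interior, with the supremum norm. Define
\[
E(\mu):=\exp\left(\frac{\Phi(\mu)}{\epsilon}+\int_{\mu_*}^\mu a(s)\,ds\right),\qquad
(Th)(\mu):=E(\mu)\int_{\mu_*}^\mu\frac{h(s)}{E(s)}\,ds,\quad h\in X .
\]
The boundary of $D$ is a piecewise smooth Jordan curve, so by Cauchy's theorem the integral may be taken along any path in $D$. We have $Th\in X$ and $(Th)'=(\epsilon^{-1}\lambda+a)Th+h$ in the interior. We also write
\begin{equation}\label{k}
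\frac fE=k\,\e^{-\Phi/\epsilon},\qquad k(\mu):=f(\mu)\exp\left(-\int_{\mu_*}^\mu a(s)\,ds\right).
\end{equation}
The function $k$ is holomorphic near $D$ and independent of $\epsilon$, and $k(\mu_*)=F_0$.

\begin{lemma}\label{lemT}
We have $\norm{Th}\le C\norm h$ for all $h\in X$, and $\norm{Tf}\le C\sqrt\epsilon$.
\end{lemma}
\begin{proof}
By the maximum principle, it suffices to estimate at a point $\mu\in\partial D$. We integrate from $\mu_*$ to $\mu$ along a boundary path $s=s(\tau)$, parametrized by arc length with $s(0)=\mu_*$. Lemma \ref{lemdesc} and $\lambda_0\ne0$ give
\begin{equation}\label{kernel}
\big|E(\mu)\e^{-\Phi(s(\tau))/\epsilon}\big|\le C,\qquad |\lambda(s(\tau))|\ge\tau/C .
\end{equation}
The first inequality proves the bound on $Th$. It also shows that the part $\tau\le\sqrt\epsilon$ of the path contributes $\kO(\sqrt\epsilon)$ to $(Tf)(\mu)$. On the remaining part, if there is one, we integrate by parts:
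\[
\int k\,\e^{-\Phi/\epsilon}\,ds=-\epsilon\left[\frac k\lambda\,\e^{-\Phi/\epsilon}\right]+\epsilon\int\left(\frac k\lambda\right)'\e^{-\Phi/\epsilon}\,ds .
\]
By \eqref{kernel}, its contribution to $(Tf)(\mu)$ is at most $C\epsilon\big(\epsilon^{-1/2}+\int_{\sqrt\epsilon}^\infty\tau^{-2}d\tau\big)=2C\sqrt\epsilon$.
\end{proof}

\subsection{The nonlinear problem}
\begin{proposition}\label{propc}
Equation \eqref{scalar} has a solution $\zeta^c$ on $I$ with $\zeta^c=Tf+\kO(\epsilon)$ uniformly. In particular, $\zeta^c=\kO(\sqrt\epsilon)$.
\end{proposition}
\begin{proof}
Since $D$ is symmetric, $\zeta\mapsto\zeta^\dagger$ is an isometry of $X$. On the ball $\norm{\zeta-Tf}\le\sqrt\epsilon$ in $X$, consider the map
\[
\mathcal P(\zeta):=Tf+T\big[N(\zeta,\zeta^\dagger,\cdot\,,\epsilon)\big].
\]
On this ball, $\norm{\zeta^\dagger}=\norm\zeta\le C\sqrt\epsilon$ by Lemma \ref{lemT}. The same lemma and \eqref{Nbound} then give
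\[
\norm{\mathcal P(\zeta)-Tf}\le C\epsilon,\qquad
\norm{\mathcal P(\zeta_1)-\mathcal P(\zeta_2)}\le C\sqrt\epsilon\,\norm{\zeta_1-\zeta_2}.
\]
So $\mathcal P$ is a contraction of the ball, and its fixed point satisfies $\norm{\zeta^c-Tf}\le C\epsilon$. On the real axis, $(\zeta^c)^\dagger=\overline{\zeta^c}$. Differentiating $\zeta^c=\mathcal P(\zeta^c)$ therefore gives \eqref{scalar} on $(\mu_s,\mu_u)$, and by continuity on $I$.
\end{proof}

\section{Computing the difference}\label{secdiff}
We now return to real $\mu$. The distances from $\zeta^c$ to the two slow manifolds are governed by the numbers
\[
J_j:=\frac{(Tf)(\mu_j)}{E(\mu_j)}=\int_{\mu_*}^{\mu_j}k\,\e^{-\Phi/\epsilon}\,d\mu,\qquad j\in\{s,u\}.
\]

\begin{lemma}\label{lemJ}
We have
\[
J_u=\sqrt{\frac{\pi\epsilon}{2}}\frac{F_0}{\sqrt{\lambda_0}}+\kO(\epsilon),\qquad
J_s=-\sqrt{\frac{\pi\epsilon}{2}}\frac{F_0}{\sqrt{\lambda_0}}+\kO(\epsilon).
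\]
\end{lemma}
\begin{proof}
For a smooth function $g$ on $[0,t_0]$, the stationary phase formula reads
\[
\int_0^{t_0}g(t)\,\e^{\pm\ii t^2/(2\epsilon)}\,dt=g(0)\,\e^{\pm\pi\ii/4}\sqrt{\frac{\pi\epsilon}2}+\kO(\epsilon).
\]
Indeed, write $g(t)=g(0)+tg_1(t)$. The main term is $g(0)$ times the Fresnel integral over $[0,\infty)$. One integration by parts shows that both the tail over $[t_0,\infty)$ and the contribution of $tg_1(t)$ are $\kO(\epsilon)$.

Apply this with $g=(k\circ\gamma_j)\gamma_j'$. By \eqref{param}, for $j=u$ we have the upper sign and $g(0)=F_0\e^{-\pi\ii/4}/\sqrt{\lambda_0}$. For $j=s$ we have the lower sign and $g(0)=F_0\e^{-3\pi\ii/4}/\sqrt{\lambda_0}$.
\end{proof}

\begin{lemma}\label{lemcompare}
Let $j\in\{s,u\}$, and let $\zeta$ be a solution of \eqref{scalar} with $\zeta(\mu_j)=\kO(\epsilon)$. Then $\zeta$ extends to $I$, and uniformly on $I$,
\[
\zeta(\mu)-\zeta^c(\mu)=E(\mu)\big(-J_j+\kO(\epsilon)\big).
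\]
\end{lemma}
\begin{proof}
Since $\kH\le0$ on $I$ and $\kH(\mu_j)=0$, we have $|E|\le C$ on $I$ and $|E(\mu_j)|\ge1/C$. Put $v:=(\zeta-\zeta^c)/E$. By Proposition \ref{propc} and Lemma \ref{lemJ},
\[
v(\mu_j)=-J_j+\kO(\epsilon)=\kO(\sqrt\epsilon).
\]
Follow the solution from $\mu_j$ into $I$ for as long as $|v-v(\mu_j)|\le\sqrt\epsilon$. On this interval $v$, $\zeta^c$ and $\zeta=\zeta^c+Ev$ are all $\kO(\sqrt\epsilon)$. So \eqref{scalar} and \eqref{Nbound} give
\[
\left|\frac{dv}{d\mu}\right|=\frac{\big|N(\zeta,\overline\zeta,\mu,\epsilon)-N(\zeta^c,\overline{\zeta^c},\mu,\epsilon)\big|}{|E|}\le C\sqrt\epsilon\,|v|=\kO(\epsilon).
\]
Hence $v-v(\mu_j)=\kO(\epsilon)$. The threshold $\sqrt\epsilon$ is thus never reached, so the solution exists and obeys this estimate on all of $I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{lemB}, (B) holds in either case. Lemma \ref{lemA} gives $A=-\kH(0)>0$, which is \eqref{positive}.

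Let $\zeta^a$ and $\zeta^r$ be the slow manifolds in the coordinate \eqref{change}. Apply Lemma \ref{lemcompare} to $\zeta^a$ with $j=s$ and to $\zeta^r$ with $j=u$. Upon subtracting, $\zeta^c$ cancels, and Lemma \ref{lemJ} yields
\[
\zeta^a-\zeta^r=E\,\big(J_u-J_s+\kO(\epsilon)\big)=\frac{\sqrt{2\pi\epsilon}}{\sqrt{\lambda_0}}\,E\,\big(F_0+\kO(\sqrt\epsilon)\big)\quad\text{on } I .
\]
By \eqref{change}, $\zeta^a-\zeta^r=\Delta_z+\epsilon p\overline{\Delta_z}$, so $\Delta_z=(\zeta^a-\zeta^r)(1+\kO(\epsilon))$. This proves \eqref{uniform}.

Finally, define $\ell\in\{0,1\}$ by $\sqrt{\lambda_0}=(-1)^{\ell-1}\sqrt{|\lambda_0|}\,\e^{\ii\arg(\lambda_0)/2}$. If $F_0\ne0$, then \eqref{uniform} at $\mu=0$ reads
\[
\Delta_z(0,\epsilon)=(-1)^{\ell-1}\sqrt{2\pi\epsilon}\,\e^{-A/\epsilon}\,W(\epsilon)\big(1+\kO(\sqrt\epsilon)\big).
\]
Its real and imaginary parts are \eqref{splitting}.
\end{proof}

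\section{Proof of Corollary \ref{delay}}\label{secdelay}
By \eqref{uniform} and $F_0\neq0$, we have $|\Delta|\le C\sqrt\epsilon$ on $I$ and $|\Delta(\mu_u,\epsilon)|\ge\sqrt\epsilon/C$. On a fixed small interval to the right of $\mu_u$, we have $\xi^r=\kO(\epsilon)$ and $\alpha\ge1/C$. There, for as long as $|\Delta|\le\delta$, the system \eqref{real} and the Lipschitz continuity of $R$ and $S$ give
\[
\frac{d}{d\mu}\log|\Delta|=\frac{\alpha(\mu)}{\epsilon}+\kO(1).
\]
So $|\Delta|$ increases strictly and reaches $\delta$ at a point $\mu_\delta=\mu_u+\kO(\epsilon|\log\epsilon|)$. Integrating from $\mu_u$ to $\mu_\delta$, we find
\[
-\frac\epsilon2\log\epsilon+\kO(\epsilon)=\int_{\mu_u}^{\mu_\delta}\alpha(\mu)\,d\mu=\alpha(\mu_u)(\mu_\delta-\mu_u)+\kO(\epsilon^2\log^2\epsilon),
\]
and the corollary follows. \qed

\end{document}
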